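# Ballistic escape and long-lived ring states under periodic twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating one of two superimposed square lattices turns the two-dimensional Aubry–André model into a driven system with no translation symmetry and a potential that does not decay. Numerics on finite lattices indicate that this periodic twisting delocalizes most states and leaves ring-shaped states in the bulk. We treat the infinite lattice rigorously. For every potential strength and every nonzero rotation frequency, the free band is filled by absolutely continuous spectrum with ballistic transport. An escaping particle sees the drive as a Coulomb potential, which we obtain in closed form. For the odd potential, above an explicit frequency no larger than the bandwidth and outside a discrete set of lattice ratios, we prove asymptotic completeness. There is then no singular continuous spectrum, and bound states can accumulate at only finitely many quasienergies. We also locate the rings, prove that they confine particles for times exponentially long in the wavelength of the potential, and explain the observed degeneracy at zero quasienergy.

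## I. Introduction

Quasiperiodic potentials localize waves without randomness, both in one dimension [1] and in two overlaid square lattices [2]. Periodic driving gives independent control over the tunnelling [3]. Walkling, Štrkalj and Ünal combined the two by letting one lattice rotate continuously [4]. Using finite-lattice numerics and a single-harmonic approximation, they found that most Floquet states stay extended even in strong potentials. They also found ring states, some with a nonzero Bott index, and an unexplained degeneracy at zero quasienergy.

Existing scattering theory does not determine the spectrum of this model on the infinite lattice. Results on rotating potentials in the continuum assume spatial decay [5]. The closest lattice theorem, due to Isozaki and Korotyaev [6], allows a nondecaying drive, but in two dimensions it needs Peierls phases that decay as $r^{-a}$ with $a>1$. Twisting gives only $r^{-1/2}$. Long-range lattice theory [7] needs potentials whose derivatives decay faster than they do, and the radial oscillations present here violate this. Results for oscillating lattice potentials [8] concern static terms of order $1/r$ and, beyond one dimension, restricted energy ranges.

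In this paper we prove ballistic transport for all parameters (Theorem 1). Our main result is asymptotic completeness at arbitrary potential strength (Theorem 2), in a regime that includes the working point $\omega=9J$ of Ref. [4]. Theorem 3 establishes the ring states and bounds their leakage.

We use Dollard's modified dynamics [9], the Enss method [10] and minimal-velocity estimates [11]. Two new steps make these applicable: a normal form for the rotating potential, and an estimate that removes its resonant Bragg terms. The latter looks for cancellations on the Fermi curve one dyadic shell at a time, as Bourgain did for random potentials [12]. Here the cancellations come from geometry.

## II. Model

Sites $x\in\mathbb Z^2$ have polar coordinates $(r,\theta)$. Write $n(\alpha)=(\cos\alpha,\sin\alpha)$ and $k=2\pi\beta>0$, where $\beta$ is the ratio of the lattice constants. The Hamiltonian of Ref. [4] is $H(t)=H_0+V(t)$, with

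$$H_0=\varepsilon(p)=-2J(\cos p_1+\cos p_2),\qquad V(x,t)=W\sum_{j=0,1}\cos\big[k\,n(\omega t+\tfrac{j\pi}2)\cdot x-\Theta\big].\tag{1}$$

We take $J,\omega>0$, since a reflection reverses the sign of $\omega$. The period is $T=2\pi/\omega$ and the Floquet operator is $U=U(T,0)$. The group velocity $v(p)=\nabla\varepsilon(p)$ has direction $\theta_v(p)$.

The harmonics in $V=\sum_\nu V_\nu e^{i\nu\omega t}$ are

$$V_\nu=Wc_\nu\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-i\nu\alpha}e^{ikn(\alpha)\cdot x},\qquad c_\nu=\tfrac12(1+i^\nu)\big[e^{-i\Theta}+(-1)^\nu e^{i\Theta}\big].\tag{2}$$

Thus $|c_\nu|^2$ equals $2\sin^2\Theta$ for odd $\nu$, equals $4\cos^2\Theta$ for $\nu\in4\mathbb Z$, and vanishes otherwise.

Let $\chi(t)$ be the periodic, zero-mean antiderivative of $V(t)-V_0$. As in Ref. [4], a gauge transformation gives the lattice-frame Hamiltonian

$$H'(t)=e^{i\chi(t)}H_0e^{-i\chi(t)}+V_0.\tag{3}$$

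Van der Corput's lemma [19] gives $\int_0^tV(x,t')\,dt'=O(r^{-1/2})$ uniformly for $0\le t\le T$. Hence $\chi$ and $V_0$ are $O(r^{-1/2})$.

## III. Nature of the driving

Although the drive contains all harmonics, each transfers a momentum of length exactly $k$. A transfer $qn(\alpha)$ changes the kinetic energy by

$$F_q(\alpha,p)=\varepsilon(p+qn(\alpha))-\varepsilon(p).\tag{4}$$

The largest change in one scattering event is

$$\omega_*=\max_{\alpha,p}|F_k|=4J\max_\alpha\Big(\big|\sin\tfrac{k\cos\alpha}2\big|+\big|\sin\tfrac{k\sin\alpha}2\big|\Big)\le\min(8J,\,2\sqrt2Jk).\tag{5}$$

For $q\ne0$ and any $p$, the analytic function $F_q(\cdot,p)$ is not constant. Indeed, at $\alpha=is$ the term $\cos(p_2+iq\sinh s)$ is unbounded as $s\to\infty$, while the other terms stay bounded.

Set $\langle x\rangle=(1+r^2)^{1/2}$. We write $X\in\mathcal O(s)$ if $\langle x\rangle^{\gamma}X\langle x\rangle^{s-\gamma}$ is bounded for every real $\gamma$. Time-dependent members of this class are periodic and strongly continuous, with bounds uniform in time. Terms with $s>1$ are short range. In an operator $r^{-s}e^{iqr}a(\theta,p)$, the symbol $a$ is smooth, functions of $p$ act first, and the value at $x=0$ is set to zero.

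**Proposition 1.** *Let $\tau>1/\omega$. There is a periodic unitary $\Phi(t)\in1+\mathcal O(1/2)$ such that $\psi=\Phi\tilde\psi$ transforms $H(t)$ into*

$$\tilde H(t)=H_0+\frac{b_\tau(\theta,p)}r+\sum_{l=\pm1,\pm2}\sum_\mu e^{i\mu\omega t}\,\frac{e^{ilkr}}{r^{|l|/2}}\,a_{l\mu}(\theta,p)+\mathcal O(13/12).\tag{6}$$

*The sum is finite, and $a_{l\mu}$ vanishes where $|\mu\omega+F_{lk}|\ge1/\tau$. For $\Theta=\pi/2$, only $\mu\equiv l \pmod 2$ occurs. Wherever both $F_{\pm k}$ are at distance at least $1/\tau$ from $\{\nu\omega:c_\nu\neq0\}$, the symbol $b_\tau$ equals*

$$b(\theta,p)=\frac{W^2}{2k\omega}\sum_\pm\Big[\sin^2\Theta\,\tan\frac{\pi F_{\pm k}(\theta,p)}{2\omega}-\cos^2\Theta\,\cot\frac{\pi F_{\pm k}(\theta,p)}{4\omega}\Big].\tag{7}$$

The proof is in Appendix A. The expansion parameter is $r^{-1/2}$, so Eq. (7) is the exact Coulomb coefficient at any $W$. It includes all harmonics.

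## IV. Localization

### A. Arbitrary parameters

A particle on the ray $x=vt$ accumulates a logarithmic phase from the Coulomb tail. We therefore define

$$U_D(t)=\exp\big[-it\varepsilon(p)-i\,\mathrm{sgn}(t)\,g(p)\ln|t|\big],\qquad g(p)=\frac{b(\theta_v(p),p)}{|v(p)|}.\tag{8}$$

The function $g$ is finite almost everywhere.

**Theorem 1.** *For all $W$, $\Theta$, $\beta>0$ and $\omega>0$, the strong limits*

$$\Omega_\pm=\lim_{j\to\pm\infty}U^{-j}U_D(jT)$$

*exist, are isometric, and satisfy $U\Omega_\pm=\Omega_\pm e^{-iTH_0}$. The essential and absolutely continuous spectra of $U$ both equal $\Sigma=\{e^{-iTE}:|E|\le4J\}$. As $j\to\infty$, the distribution of $x/(jT)$ in the state $U^j\Omega_+\varphi$ converges to that of $v(p)$ in $\varphi$. For $\Theta=\pi/2$, the entire spectrum of $U$ is $\Sigma$.*

The proof is in Appendix B. Thus arbitrarily slow twisting restores ballistic states throughout the free band, however strongly the static model is localized. The band narrowing seen on finite lattices [4] does not survive on the infinite one.

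### B. Completeness for $\Theta=\pi/2$

Theorem 1 leaves room for dense point spectrum or singular continuous spectrum inside the band. To exclude them we must control the resonant terms of Eq. (6). For $\Theta=\pi/2$ and $\omega>\omega_*$, only Bragg scattering by $2k$ remains. It requires special care when the transferred momentum is normal to the Fermi curve at both ends. Define

$$\mathcal T=\{0,\pm4J\}\cup\big\{\varepsilon(p):\ \varepsilon(p')=\varepsilon(p),\ v(p)\parallel n,\ v(p')\parallel n\ \text{ for some } p'=p+2kn,\ |n|=1\big\}.\tag{9}$$

This set does not depend on $W$ or $\omega$.

**Theorem 2.** *Let $\Theta=\pi/2$ and $\omega>\omega_*$, and suppose $4\beta^2$ is not a sum of two integer squares. Then $\mathcal T$ is finite, and for every $W$:*

1. *$U$ has no singular continuous spectrum.*
2. *A closed set of quasienergies disjoint from $\mathcal T$ modulo $\omega$ contains at most finitely many eigenvalues, counted with multiplicity.*
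3. *The ranges of $\Omega_+$ and $\Omega_-$ both equal the orthogonal complement of the eigenstates of $U$.*

The proof is in Appendices C and D. The hypothesis on $\beta$ holds for all $\beta<1/2$ and for the inverse golden mean $\beta_0$. The hypothesis on $\omega$ holds whenever $\omega>8J$. No Diophantine condition enters.

Every wave packet is therefore the sum of a bound part and a part that leaves ballistically. There is no diffusive or critical component.

*Escape from a distant site*— Let $P_{\rm pp}$ project onto the eigenstates, and let $f$ be a smooth function of quasienergy that vanishes near $\mathcal T$. Both $P_{\rm pp}f(U)$ and $f(U)-f(H_0)$ are compact. Hence

$$\limsup_{|x|\to\infty}\|P_{\rm pp}\delta_x\|\le\|(1-f(H_0))\delta_0\|.$$

The right side can be made arbitrarily small. A particle released on a site far from the axis thus escapes with probability tending to one.

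## V. Ring states

Take $\Theta=\pi/2$, and let $\beta$ be small at fixed $\lambda=kW/\omega$. Then $\chi(x,t)=(\lambda/k)G(kx,\omega t)$, where $G(y,\phi)$ is the zero-mean $\phi$-antiderivative of $\sum_{j=0,1}\sin[n(\phi+j\pi/2)\cdot y]$.

The period-averaged hopping along axis $j$ is $J\langle\cos(\lambda\partial_jG)\rangle_\phi+O(k)$. It raises the local band bottom by

$$u(y)=2J\sum_{j=1,2}\big\langle1-\cos(\lambda\partial_jG)\big\rangle_\phi=\pi J\lambda^2\,\frac{\cos^2(|y|-\pi/4)}{|y|}+O(|y|^{-13/12}).\tag{10}$$

The leading term has circular wells at the radii

$$R_m=\frac{m-1/4}{2\beta},\qquad m=1,2,\dots\tag{11}$$

**Theorem 3.** *Fix $\Theta=\pi/2$, $\omega>0$ and $\lambda\ne0$. For each sufficiently large $m$ there are $c,C>0$ with the following property. For all sufficiently small $\beta$, there is a subspace of dimension at least $c\beta^{-2}$ whose normalized states satisfy*

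$$\sum_{|r-R_m|>1/(4\beta)}|\psi(x,t)|^2\le C(1+J|t|)\,e^{-c/\beta}\qquad\text{for all }t.\tag{12}$$

Equation (10) and the theorem are proved in Appendix E.

Although the theorem concerns large $m$, Eq. (11) also agrees with the inner rings reported on $48\times48$ lattices [4]. For $\beta=0.075\beta_0$ it gives $R_m\approx8.1,\ 18.9,\ 29.7$, so the third ring survives only in the corners. For $\beta=0.1\beta_0$ it gives $6.1,\ 14.2,\ 22.2,\ 30.3$, so three rings fit and the fourth is cut.

By Theorem 1, all ring quasienergies lie inside a continuum. Equation (12) shows that the confinement can nevertheless be exponentially good. Insensitivity to system size is therefore not enough to identify a ring state as an exact bound state.

## VI. Topological signatures

Theorem 1 leaves no spectral or mobility gap inside the band. The usual condition for a quantized Hall response [15] therefore fails at every such Fermi level on the infinite lattice. This does not conflict with nonzero Bott indices in finite samples.

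The zero-quasienergy degeneracy, left open in Ref. [4], is protected by an index.

**Proposition 2.** *Let $\Theta=\pi/2$, and restrict the model to an $N\times N$ square with one diagonal on the line $x_1+x_2=0$. For all $W$, $\beta$ and $\omega$, there are at least $N$ states with quasienergy exactly zero.*

*Proof.* Let $\mathcal C$ be the reflection $(x_1,x_2)\mapsto(-x_2,-x_1)$ multiplied by $(-1)^{x_1+x_2}$, an operator introduced in Ref. [4]. It satisfies $\mathcal C^2=1$ and $\operatorname{Tr}\mathcal C=N$. The reflection reverses the rotation, so $\mathcal CH(t)\mathcal C=-H(-t)$.

With $Q=U(T/2,0)$, this gives $U=\mathcal C\,(Q^{-1}\mathcal CQ)$. Each factor has a $+1$ eigenspace of dimension $(N^2+N)/2$. These spaces intersect in dimension at least $N$, and $U=1$ on the intersection. ∎

The half-period factorization is standard for chiral drives [16], and similar trace counts appear in many-body models [17].

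## VII. Discussion and conclusions

Rotating optical lattices have been built [18], and they suggest two tests of these results. A cloud released on a single site should separate into a bound part and a ballistic part. At small $\beta$, low-energy particles loaded near the radii (11) should remain there for exponentially long times.

Two questions remain open. First, we have not decided whether any ring state is an exact embedded eigenstate. Theorem 2 limits the number of eigenstates but does not exclude them. Second, completeness is not proved for $\omega\le\omega_*$, for $\cos\Theta\neq0$, or for the excluded values of $\beta$. In the first two cases resonant terms of order $r^{-1/2}$ survive in Eq. (6). Theorem 1 holds in all three.

## Appendix A: Far-field normal form

*Decay classes*— We have $\mathcal O(s)\mathcal O(s')\subset\mathcal O(s+s')$. For $s>0$, members of $\mathcal O(s)$ are compact, and $S\in\mathcal O(s)$ implies $e^{iS}-1\in\mathcal O(s)$. The bounds $|\langle x|X|x+d\rangle|\le C_N\langle x\rangle^{-s}\langle d\rangle^{-N}$ for all $N$ imply $X\in\mathcal O(s)$. On each weighted space, $e^{itH_0}$ grows at most polynomially in $t$.

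Expanding symbols in the shifts $e^{ip\cdot d}$, and using $|x+d|=r+n(\theta)\cdot d+O(|d|^2/r)$, gives

$$\Big[\frac{e^{iqr}}{r^{s}}a\Big]\Big[\frac{e^{iq'r}}{r^{s'}}a'\Big]=\frac{e^{i(q+q')r}}{r^{s+s'}}\,a(\theta,p+q'n(\theta))\,a'(\theta,p)+\mathcal O(s+s'+1).\tag{A1}$$

The error involves at most one $\theta$-derivative of $a'$. In the same way, $r^{-1}a(\theta,p)$ with real $a$ is Hermitian up to $\mathcal O(2)$.

*Time averaging*— We use a filter of the kind familiar from quasi-adiabatic continuation [13]. Let $h$ be real and even, with $\hat h(E)=\int h(s)e^{isE}ds$ smooth, supported in $(-1,1)$, and $\hat h(0)=1$. Put $w(s)=\mathrm{sgn}(s)\int_{|s|}^\infty h$, so that $w'=\delta-h$. For $X^s(t)=e^{isH_0}X(t+s)e^{-isH_0}$, define

$$\mathcal A_\tau X=\int h(s/\tau)X^s\,\frac{ds}\tau,\qquad\mathcal S_\tau X=\int w(s/\tau)X^s\,ds,\qquad\mathcal DX=\partial_tX+i[H_0,X].$$

The maps $\mathcal A_\tau$ and $\mathcal S_\tau$ preserve Hermiticity and each decay class. Integration by parts gives

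$$X+\mathcal D\mathcal S_\tau X=\mathcal A_\tau X.\tag{A2}$$

On a component with $X^s=e^{isE}X$, they multiply by $\hat h(\tau E)$ and $i[1-\hat h(\tau E)]/E$, respectively. In particular, $\mathcal A_\tau$ removes all harmonics with $|\mu|\omega\ge8J+1/\tau$.

The substitution $\psi=e^{iS}\tilde\psi$ changes a Hamiltonian $H_0+X$ into

$$H_0+e^{-iS}Xe^{iS}+\int_0^1e^{-isS}(\mathcal DS)e^{isS}ds.\tag{A3}$$

*Two transformations*— Expanding Eq. (3) gives $H'=H_0+X-\frac12[\chi,[\chi,H_0]]+\mathcal O(3/2)$, where $X=V_0+i[\chi,H_0]\in\mathcal O(1/2)$. Applying Eq. (A3) with $S=\mathcal S_\tau X$ yields $H_0+\mathcal A_\tau X+Y+\mathcal O(3/2)$, where

$$Y=-\tfrac12[\chi,[\chi,H_0]]+\tfrac i2[X+\mathcal A_\tau X,\mathcal S_\tau X]\in\mathcal O(1).\tag{A4}$$

A second application, with $S=\mathcal S_\tau Y$, gives

$$\tilde H=H_0+\mathcal A_\tau X+\mathcal A_\tau Y+\mathcal O(3/2),\qquad\Phi=e^{-i\chi}e^{i\mathcal S_\tau X}e^{i\mathcal S_\tau Y}.\tag{A5}$$

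*Asymptotics of the harmonics*— Define

$$B_\nu[\sigma]=\int_0^{2\pi}\frac{d\alpha}{2\pi}e^{-i\nu\alpha}e^{ikn(\alpha)\cdot x}\sigma(\alpha,p).$$

Then $[H_0,B_\nu[\sigma]]=B_\nu[F_k\sigma]$ exactly. So the $\nu$th harmonic of each factor in Eq. (A4) has the form $B_\nu[Wc_\nu z(\nu,F_k)]$, with a symbol that is $O(\langle\nu\rangle^{-1})$ in every $C^N$ norm.

Stationary phase gives

$$B_\nu[\sigma]=\frac{e^{-i\nu\theta}}{\sqrt{2\pi kr}}\Big[e^{i(kr-\pi/4)}\sigma(\theta,p)+(-1)^\nu e^{-i(kr-\pi/4)}\sigma(\theta+\pi,p)\Big]+E_\nu.\tag{A6}$$

For fixed $\nu$, $E_\nu\in\mathcal O(3/2)$. To sum over $\nu$, we apply three standard bounds [19] to each Fourier coefficient of $\sigma$ in $p$:

- The stationary-phase remainder is $O(\langle\nu\rangle^2/r)$.
- For $|\nu|\le kr/2$ the integral is $O(r^{-1/2})$, because at each point the first or second derivative of the phase is $\gtrsim r$.
- For all $\nu$ it is $O(r^{-1/3})$, because the second or third derivative is $\gtrsim r$.

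Interpolate the first two bounds, and use the third for $|\nu|>kr/2$. This shows that $E_\nu$ has size $O(\langle\nu\rangle^{1/3})$ in $\mathcal O(7/12)$, uniformly for $\sigma$ bounded in $C^\infty$.

Now consider a fixed harmonic $(ZZ')_\mu=\sum_\nu Z_{\mu-\nu}Z'_\nu$ of a product in Eq. (A4). Terms containing a remainder are $O(\langle\nu\rangle^{-4/3})$ in $\mathcal O(13/12)$, so they can be summed.

Multiply the leading terms using Eq. (A1). The error is $O(\langle\nu\rangle^{-2})$ in $\mathcal O(1)$ and $O(\langle\nu\rangle^{-1})$ in $\mathcal O(2)$. It is therefore $O(\langle\nu\rangle^{-3/2})$ in $\mathcal O(3/2)$, and is summable too. In the product symbols the angular phases combine to $e^{-i\mu\theta}$, so their sum converges in $C^\infty$.

Up to $\mathcal O(13/12)$, each $Y_\mu$ is thus a sum of terms $r^{-1}e^{ilkr}a(\theta,p)$ with $l=0,\pm2$. By Eq. (A1), $\mathcal A_\tau$ multiplies their symbols by $\hat h(\tau(\mu\omega+F_{lk}))$, up to $\mathcal O(2)$. For $l=0$, only $\mu=0$ survives. The terms with $l=\pm1$ come from applying Eq. (A6) to the finitely many harmonics of $\mathcal A_\tau X$. This proves Eq. (6). The parity rule follows because only odd $\nu$ occur for $\Theta=\pi/2$.

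*Coulomb coefficient*— Since $(-1)^\nu c_{-\nu}=\bar c_\nu$, the static, nonoscillating part of $ZZ'$ is

$$\frac{W^2}{2\pi kr}\sum_{F=F_{\pm k}}\sum_\nu|c_\nu|^2\,z(-\nu,-F)\,z'(\nu,F).$$

For $\nu\ne0$, the multiplier $z$ is $1/(i\nu\omega)$ for $\chi$, $-F/(i\nu\omega)$ for $[\chi,H_0]$, and $-F/(\nu\omega)$ for $X$. For $\nu=0$ it is $0$, $0$ and $1$, respectively. Off resonance, $\mathcal A_\tau X$ does not contribute and $\mathcal S_\tau$ multiplies by $i/(\nu\omega+F)$.

The summand for Eq. (A4) is therefore $|c_\nu|^2$ times

$$\frac F{(\nu\omega)^2}-\frac{F^2}{(\nu\omega)^2(\nu\omega+F)}=\frac1{\nu\omega}-\frac1{\nu\omega+F}\qquad(\nu\ne0),$$

and $|c_0|^2$ times $-1/F$ for $\nu=0$. These factors sum to $\frac\pi{2\omega}\tan\frac{\pi F}{2\omega}$ over odd $\nu$, and to $-\frac\pi{4\omega}\cot\frac{\pi F}{4\omega}$ over $\nu\in4\mathbb Z$. This gives Eq. (7). ∎

## Appendix B: Existence of the wave operators

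**Lemma 1.** *Suppose that for $t\ge2$ and all $s\ge0$,*

$$\|\langle x\rangle^{-s}\psi_t\|\le C_st^{-s},\qquad\|(x-tv)\psi_t\|\le C\ln t.\tag{B1}$$

*If $a(\theta,p)$ vanishes for $p$ near the zeros of $v$, then*

$$\big\|[r^{-s}a(\theta,p)-(t|v|)^{-s}a(\theta_v,p)]\psi_t\big\|\lesssim t^{-s-2/3}.$$

*Proof.* Duhamel's formula gives

$$\|(e^{i\xi\cdot x/t}-e^{i\xi\cdot v})\psi\|\lesssim t^{-1}\langle\xi\rangle^2\big(\|\psi\|+\|(x-tv)\psi\|\big).$$

By Fourier inversion, any $\Gamma\in C_c^\infty(\mathbb R^2)$ satisfies

$$\|[\Gamma(x/t)-\Gamma(v)]\psi_t\|\lesssim t^{-1}\ln t.\tag{B2}$$

Expand $a=\sum_le^{il\theta}a_l(p)$. The vectors $a_l(p)\psi_t$ obey Eq. (B1), with constants that decay rapidly in $l$. Choose $\kappa\in C_c^\infty(\mathbb R^2\setminus\{0\})$ equal to one at all velocities occurring in the support of $a$.

Equation (B2) with $\Gamma(y)=\kappa(y)|y|^{-s}e^{il\arg y}$ gives the stated leading term. The remaining vector $\psi'=[1-\kappa(x/t)]a_l(p)\psi_t$ has norm $O(t^{-1}\ln t)$, again by Eq. (B2). Hölder's inequality gives

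$$\|\langle x\rangle^{-s}\psi'\|\le\|\langle x\rangle^{-4s}\psi'\|^{1/4}\|\psi'\|^{3/4}\lesssim t^{-s-2/3}.$$

Summing over $l$ completes the proof. ∎

*Proof of Theorem 1.* For $l=\pm1,\pm2$, the function $F_{lk}(\theta_v(p),p)$ is analytic on the connected set $\{v\ne0\}$. It is not constant, because its limit as $p\to0$ in direction $\alpha$ is $F_{lk}(\alpha,0)$. The open set on which all four functions avoid $\omega\mathbb Z$ therefore has full measure.

Take $\hat\varphi$ smooth and compactly supported in this set. Choose $\tau$ so large that the four functions stay farther than $1/\tau$ from $\omega\mathbb Z$ on its support. Then $\varphi_t=U_D(t)\varphi$ obeys Eq. (B1): the first bound follows from nonstationary phase and the second from $x=i\nabla_p$.

On the support of $\hat\varphi$ we have $a_{l\mu}(\theta_v,p)=0$ and $b_\tau(\theta_v,p)=b(\theta_v,p)$. Lemma 1 and Eq. (6) give

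$$\|(\tilde H(t)-i\partial_t)\varphi_t\|=O(t^{-13/12}).$$

This is integrable, so $\tilde U(0,t)\varphi_t$ converges. By density, the limit defines an isometry $\tilde\Omega_+$. Negative times are treated in the same way, using $F_q(\theta+\pi,p)=F_{-q}(\theta,p)$.

Since $\Phi(0)-1$ is compact and $\varphi_t\to0$ weakly, $\Omega_\pm=\Phi(0)\tilde\Omega_\pm$. The intertwining relation follows from $\ln|t+T|-\ln|t|\to0$. It shows that the absolutely continuous spectrum contains $\Sigma$. The essential spectrum equals $\Sigma$ because $\tilde U-e^{-iTH_0}\in\mathcal O(1/2)$ is compact. Equation (B2) gives the velocity distribution.

Finally, for $\Theta=\pi/2$ we have $V_0=0$ and $\|H'(t)\|=4J$. A normalized state then moves on the unit sphere with speed at most $4J$. If $4JT<\pi$, the lattice-frame Floquet operator satisfies $\operatorname{Re}U'\ge\cos4JT$, so its spectrum lies in $\Sigma$. Otherwise $\Sigma$ is the whole circle. ∎

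## Appendix C: Removing the Bragg terms

Assume the hypotheses of Theorem 2.

*The set $\mathcal T$ is finite*— The conditions in Eq. (9) define a compact real-analytic set of pairs $(n,p)$. We use the curve selection lemma [20]: a point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in the set.

Suppose $\varepsilon$ took infinitely many values on our set, accumulating at $E_0$. Applying the lemma to the subset $\{\varepsilon\ne E_0\}$ gives an arc along which $\varepsilon$ is not constant. Choose a point on it with $\dot\varepsilon\ne0$ and $\varepsilon\neq0$.

Write $v(p)=\gamma n$ and $v(p')=\gamma'n$. Since $n\cdot\dot n=0$,

$$\dot\varepsilon=\gamma\,n\cdot\dot p=\gamma'\,n\cdot(\dot p+2k\dot n)=\gamma'\,n\cdot\dot p.$$

Thus $v(p)=v(p')$. This means $\sin p_j'=\sin p_j$, and hence $\cos p'_j=\pm\cos p_j$. Because the energies are equal and nonzero, $\cos p_j'=\cos p_j$ for both $j$. So $2kn\in2\pi\mathbb Z^2$, which contradicts the hypothesis on $\beta$.

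*Reduction to a static term*— Take $1/\tau<\omega-\omega_*$ in Proposition 1. Terms with $l=\pm1$ have odd $\mu$ and vanish. Terms with $l=\pm2$ have even $\mu$, and $|F_{\pm2k}|\le2\omega_*$, so only $\mu=0$ survives. Therefore

$$\tilde H=H_0+V_C+Z+\mathcal O(13/12),\tag{C1}$$

where $V_C$ and $Z$ are the Hermitian parts of $r^{-1}b$ and $\sum_\pm r^{-1}e^{\pm2ikr}a_{\pm2,0}$. The symbol $b$ is now smooth everywhere.

**Lemma 2.** *There are $\eta\in(0,1/12)$ and a static Hermitian $S\in\mathcal O(\eta)$ such that $Z'=Z+i[H_0,S]$ lies in $\mathcal O(1)$, and $Z'f(H_0)\in\mathcal O(1+\eta)$ for every smooth $f$ vanishing near $\mathcal T$.*

*Proof.* Since $F_{\pm2k}(\cdot,p)$ is analytic and nonconstant, compactness gives $M\ge4$ and $c>0$ such that $\max_{1\le j\le M}|\partial_\alpha^jF_\varrho|\ge c$ for all $\alpha,p$ and all $\varrho$ near $\pm2k$. The standard sublevel-set estimate then gives, uniformly,

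$$|\{\alpha:|F_\varrho(\alpha,p)|\le\delta\}|\lesssim\delta^{1/M}.\tag{C2}$$

The part of this set on which $|\partial_\alpha F_\varrho|$ exceeds a fixed constant has measure $O(\delta)$, because $\partial_\alpha^2F_\varrho$ is bounded.

Put $\eta=1/(3M+1)$. Take a smooth dyadic partition $\sum_R\zeta(r/R)=1$ for $r\geq1$, with $R=1,2,4,\dots$ and $\zeta$ supported in $(1/2,2)$. Consider one piece,

$$Z_R=\zeta(r/R)\,r^{-1}e^{\pm2ikr}a_{\pm2,0}(\theta,p),$$

and average it over the time $\tau_R=R^{1-\eta}$. We claim that

$$\|(\mathcal A_{\tau_R}Z_R)f(H_0)\|+\|f(H_0)\mathcal A_{\tau_R}Z_R\|\lesssim R^{-1-\eta}.\tag{C3}$$

The Fourier transform of the symbol of $Z_R$ over $x\in\mathbb R^2$ is bounded by

$$C_NR^{1/2}\big(1+R\,\big||\xi|-2k\big|\big)^{-N}.$$

For $k\le|\xi|\le3k$, this follows from stationary phase in the angle and integration by parts in the radius. Elsewhere the phase is nonstationary.

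Averaging restricts the energy transfer to $1/\tau_R$. Poisson summation, with $\xi=\varrho n(\alpha)$, therefore gives

$$|\langle\psi',(\mathcal A_{\tau_R}Z_R)f(H_0)\psi\rangle|\lesssim\int_0^\infty\frac{R^{1/2}\varrho\,d\varrho}{(1+R|\varrho-2k|)^N}\iint_{\mathcal E_\varrho}|\hat\psi(p)|\,|\hat\psi'(p')|\,d\alpha\,dp.\tag{C4}$$

Here $p'=p+\varrho n(\alpha)$, and $\mathcal E_\varrho$ is the set where $|F_\varrho(\alpha,p)|\le1/\tau_R$ and $\varepsilon(p)\in\operatorname{supp}f$. The region $|\varrho-2k|>R^{-1/2}$ contributes less than any power of $1/R$.

In the remaining region and for large $R$, at least one of $|v(p')\cdot n^\perp|$ and $|v(p)\cdot n^\perp|$ exceeds a fixed positive constant. Otherwise a limit point would give an energy in $\mathcal T\cap\operatorname{supp}f$. Split $\mathcal E_\varrho$ into two parts accordingly.

The $\alpha$-derivative of $\varepsilon(p')-\varepsilon(p)$ is $\varrho\,v(p')\cdot n^\perp$ at fixed $p$, and $\varrho\,v(p)\cdot n^\perp$ at fixed $p'$. On the first part, the allowed angles thus have measure $O(\tau_R^{-1})$ at fixed $p$. By Eq. (C2) they have measure $O(\tau_R^{-1/M})$ at fixed $p'$. On the second part the roles are exchanged.

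By the Cauchy–Schwarz inequality, the inner integral in Eq. (C4) is $\lesssim\tau_R^{-(1+1/M)/2}\|\psi\|\|\psi'\|$. The $\varrho$ integral contributes $R^{-1/2}$. Since $(1-\eta)(1+1/M)=1+2\eta$, this proves the first bound in Eq. (C3). The second follows by placing the support condition on $p'$.

We also have the trivial bounds $\|\mathcal S_{\tau_R}Z_R\|\lesssim R^{-\eta}$ and $\|\mathcal A_{\tau_R}Z_R\|\lesssim R^{-1}$. Moreover, $|\langle x|e^{isH_0}|y\rangle|\le e^{C|s|-|x-y|}$, and the filters decay rapidly on the scale $\tau_R=R^{1-\eta}$. So all these operators act within the shell $R/4<r<4R$, up to errors smaller than any power of $1/R$ in every weighted norm.

The shells have bounded overlap. Let $S$ be the Hermitian part of $\sum_{\pm,R}\mathcal S_{\tau_R}Z_R$. Summing the bounds and using Eq. (A2) proves the lemma. ∎

Apply Eq. (A3) with this $S$ and absorb $e^{iS}$ into $\Phi$. The operator $\Phi(0)-1$ remains compact, and from now on

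$$\tilde H(t)=H_0+V_C+Z'+\mathcal O(1+\eta).\tag{C5}$$

## Appendix D: Completeness

Fix a real, smooth, $\omega$-periodic function $f$ that vanishes near $\mathcal T+\omega\mathbb Z$. Let $f_1$ be another such function, with $f_1f=f$. We write $f(\tilde U)$ for $f$ applied to the quasienergy.

*Comparison dynamics*— Cut $V_C$ off smoothly inside a large radius $R_0$. This preserves Eq. (C5). Put

$$H_1=H_0+V_C,\qquad U_1=e^{-iTH_1},\qquad A=\tfrac12(v\cdot x+x\cdot v).$$

Each $x$-derivative of the symbol of $V_C$ gains a factor $1/r$. Hence all iterated commutators of $H_1$ with $A$ are bounded, and $\|V_C\|+\|[V_C,A]\|=O(1/R_0)$. Also,

$$i[H_0,A]=|v|^2\ge|H_0|\,(4J-|H_0|).$$

For large $R_0$, the commutator $i[H_1,A]$ is therefore strictly positive on the spectral subspace of $H_1$ for a neighbourhood of $\operatorname{supp}f$.

We use Theorem 1.1 of Ref. [11]. Suppose all iterated commutators are bounded and $i[H_1,A]\ge\vartheta_0>0$ on the spectral subspace of an open interval. Then, for smooth $f$ supported in that interval, $0<\vartheta<\vartheta_0$ and every $N$,

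$$\|1(A<a+\vartheta t)\,e^{-itH_1}f(H_1)\,1(A>a)\|\le C_Nt^{-N},$$

uniformly in $a$.

Let $P_+=1(A>0)$ and $P_-=1-P_+$. Since $\langle A\rangle^s\langle x\rangle^{-s}$ is bounded, this theorem and its time reverse give, for all $s\geq0$,

$$\|\langle x\rangle^{-s}e^{-itH_1}f(H_1)P_\pm\|\lesssim\langle t\rangle^{-s}\quad(\pm t\ge0),\qquad\|\langle x\rangle^{-s}e^{-itH_1}f(H_1)\langle x\rangle^{-s}\|\lesssim\langle t\rangle^{-s}.\tag{D1}$$

*Singular spectrum*— Duhamel's formula gives $f_1(H_1)-f_1(H_0)\in\mathcal O(1)$. By Lemma 2 and Eq. (C5), $(\tilde H(t)-H_1)f_1(H_1)\in\mathcal O(1+\eta)$. Integrating over a period,

$$(\tilde U-U_1)f_1(H_1)\in\mathcal O(1+\eta).\tag{D2}$$

The increments of the sequence $\tilde U^{-j}U_1^jf(H_1)$ are $\tilde U^{-j-1}(U_1-\tilde U)U_1^jf(H_1)$. They are compact. By Eqs. (D1) and (D2), they are summable on finitely supported vectors. So the strong limits $\Lambda_\pm$ as $j\to\pm\infty$ exist, and $\tilde U\Lambda_\pm=\Lambda_\pm U_1$.

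After multiplication by $P_\pm$ on the right, the increments are summable in norm. Hence $[\Lambda_\pm-f(H_1)]P_\pm$ is compact. Since $\tilde U-U_1$ is compact, so is $f(\tilde U)-f(H_1)$. We obtain

$$f(\tilde U)=\Lambda_+P_++\Lambda_-P_-+\text{compact}.\tag{D3}$$

By Eq. (D1), the range of $f(H_1)$ is absolutely continuous for $H_1$. The ranges of $\Lambda_\pm$ are thus absolutely continuous for $\tilde U$. If $P_{\rm s}$ projects onto the singular subspace of $\tilde U$, Eq. (D3) shows that $P_{\rm s}f(\tilde U)$ is compact.

The singular subspace over any closed set disjoint from $\mathcal T$ is therefore finite dimensional. A finite set cannot support a continuous measure, so statements 1 and 2 follow.

*The Coulomb phase*— Let $\psi_t=e^{-itH_1}f(H_1)\psi$, with $\psi$ finitely supported. Equation (D1) gives the first bound in Eq. (B1).

The Heisenberg derivative of $x-tv$ is $i[V_C,x]-it[V_C,v]$, where $[V_C,x]\in\mathcal O(1)$ and $[V_C,v]\in\mathcal O(2)$. Applied to $\psi_t$, it has norm $O(1/t)$. Integrating gives the second bound in Eq. (B1).

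Equation (A1) and Lemma 1, with $a=f_1(\varepsilon)b$, now yield

$$\|f_1(H_0)(V_C-g/t)\psi_t\|=O(t^{-5/3}).$$

So $U_D(t)^\dagger f_1(H_0)\psi_t$ converges. Also $[1-f_1(H_0)]\psi_t=[f_1(H_1)-f_1(H_0)]\psi_t\to0$. Hence $U_D(t)^\dagger\psi_t$ converges to some $\varphi$, and $\Lambda_+\psi=\tilde\Omega_+\varphi$. By density, $\operatorname{Ran}\Lambda_+\subset\operatorname{Ran}\tilde\Omega_+$.

*No other continuous states*— Let $\psi$ be absolutely continuous for $\tilde U$ and orthogonal to $\operatorname{Ran}\tilde\Omega_+$. The vectors $\psi_j=\tilde U^j\psi$ stay orthogonal to this range and tend weakly to zero. Equation (D3) gives

$$\langle\psi,f(\tilde U)\psi\rangle=\langle P_-U_1^j\Lambda_-^\dagger\psi,\psi_j\rangle+o(1)\qquad(j\to+\infty).$$

The vector $\Lambda_-^\dagger\psi$ lies in the closure of $\operatorname{Ran}f(H_1)$. On that subspace $P_-U_1^j\to0$ strongly, by the adjoint of Eq. (D1). So the left side vanishes for every admissible $f$, which forces $\psi=0$.

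The same argument applies to $\tilde\Omega_-$. Transforming back with $\Phi(0)$ proves statement 3. ∎

## Appendix E: Lifetime of the ring states

Constants here may depend on $J$, $\omega$, $\lambda$ and $m$, but not on $k$.

*The wells*— Van der Corput's lemma gives $\nabla G=O(|y|^{-1/2})$. Hence $u=J\lambda^2\langle|\nabla G|^2\rangle_\phi+O(|y|^{-2})$.

Apply Eq. (A6) with $k=1$ and $\sigma=in(\alpha)$. For odd $\nu$, the $\nu$th harmonic of $\nabla G$ has squared modulus

$$\frac{4\cos^2(|y|-\pi/4)}{\pi\nu^2|y|}+O(|\nu|^{-4/3}|y|^{-13/12}).$$

Since $\sum_{\nu\text{ odd}}\nu^{-2}=\pi^2/4$ over both signs, Eq. (10) follows.

Let $D$ and $D_0$ be the annuli $k|r-R_m|\le\pi/2$ and $k|r-R_m|\le\pi/4$. In the variable $y=kx$ they do not depend on $k$. For large $m$, Eq. (10) gives $u_*>0$ such that $u\ge u_*$ on $D\setminus D_0$, and $u\le u_*/6$ on a smaller annulus around $r=R_m$. The averaged hopping amplitudes are positive on $D$.

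Let $\bar H$ be the period average of $H'$. Its hoppings are real, because $\chi(t+T/2)=-\chi(t)$, and have modulus at most $J$. Applying $2|\psi(x)\psi(x')|\le|\psi(x)|^2+|\psi(x')|^2$ on each bond gives

$$\bar H+4J\ge u_*1_{D\setminus D_0}-O(k),\qquad\bar H\le H_0+u(kx)+O(k).\tag{E1}$$

*An almost conserved energy*— We truncate the Magnus series optimally, as in Ref. [14], but with $k$ as the small parameter. For $B=\sum_dB_d(kx)e^{ip\cdot d}$, define

$$\|B\|_s=\sum_d\sup_{|\operatorname{Im}y|\le s}|B_d(y)|.$$

The coefficients of $H'$ are $h_e(y)=-J\exp\{i\lambda[G(y)-G(y+ke)]/k\}$ for unit lattice vectors $e$. Thus $\|H'\|_2\le C$. The coefficients of $[H',B]$ are sums of terms

$$h_e(y)[B_d(y+ke)-B_d(y)]-B_d(y)[h_e(y+kd)-h_e(y)].$$

If $B$ has range at most $l$, Cauchy's estimate gives $\|[H',B]\|_{s-\delta}\le Ck(l+1/\delta)\|B\|_s$ for $0<\delta\le s\le1$. Take $\delta=1/l$ at each step. A nested commutator of $l$ Hamiltonians then has $\|\cdot\|_0\le C(Ckl)^{l-1}$.

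For small real $z$, the propagator of $zH'$ over $[t,t+T]$ is $\exp[-iT\sum_lz^lM_l(t)]$, with $M_1=\bar H$. By the explicit Magnus formula [21], $TM_l$ is a sum of $l!$ such nested commutators, integrated over the time simplex, with coefficients of modulus at most one. Hence $\|M_l\|_0\le C(Ckl)^{l-1}$.

One-period propagators with different starting times are conjugate by the evolution between those times. Differentiating this relation and comparing powers of $z$ gives $\partial_tM_{l+1}=-i[H',M_l]$.

Set $I(t)=\sum_{l\le L}M_l(t)$, with $L=\lfloor c/k\rfloor$ and $c$ so small that $Ck(L+1)\le e^{-2}$. Then

$$\|\partial_tI+i[H',I]\|=\|[H',M_L]\|\le Ce^{-c/k},\qquad\sum_{l=2}^Le^l\|M_l\|_0=O(k).\tag{E2}$$

*Decay under the barrier*— Define

$$I_1=I+4J+u_*1_{D^c},\qquad I_2=I_1+u_*1_{D_0},\qquad P=1(I_1\le u_*/2).$$

Equations (E1) and (E2) give $I_2\ge u_*-O(k)$. Differentiating $e^{-sI_2}e^{sI_1}P$ and integrating over $s$ yields

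$$P=u_*\int_0^\infty e^{-sI_2}\,1_{D_0}\,e^{sI_1}P\,ds.\tag{E3}$$

We now use an exponential weight [22]. Let $\Delta(x)=\min\{\operatorname{dist}(x,D_0),1/k\}$. By Eq. (E2), conjugation with $e^{\kappa\Delta}$ changes $I_2$ by $O(\kappa)$ in norm. For a small fixed $\kappa$, it follows that

$$\|e^{\kappa\Delta}e^{-sI_2}e^{-\kappa\Delta}\|\le e^{-3u_*s/4}.$$

Equation (E3) then gives $\|e^{\kappa\Delta}P\|\le4$. On $D^c$ and its neighbouring sites, $\Delta\ge\pi/(4k)-1$. Therefore

$$\|1_{D^c}P\|+\big\|(\partial_tI_1+i[H',I_1])P\big\|\le Ce^{-c/k}.\tag{E4}$$

*Leakage*— Let $\hat I_1$ and $\hat P$ denote the Heisenberg-picture operators. Choose $f\in C_c^\infty$ with $0\le f\le1$, equal to one on $[-u_*,u_*/3]$ and to zero above $u_*/2$.

Since $\hat P$ commutes with $\hat I_1$, Fourier inversion, Duhamel's formula and Eq. (E4) give $\|[\partial_tf(\hat I_1)]\hat P\|\le Ce^{-c/k}$. Because $f(\hat I_1)=\hat Pf(\hat I_1)$, the product rule gives $\|\partial_tf(\hat I_1)^2\|\le Ce^{-c/k}$.

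A normalized state that starts in the range of $1(I_1(0)\le u_*/3)$ therefore obeys

$$\|(1-P(t))\psi(t)\|^2\le C|t|e^{-c/k}.$$

Together with Eq. (E4), this proves Eq. (12). The gauge transformation does not change site probabilities.

*Number of states*— Choose a square large enough that the ground-state energy of $H_0+4J$ on it, with open boundaries, is below $u_*/12$. Its size does not depend on $k$. The annulus where $u\le u_*/6$ contains at least $ck^{-2}$ mutually nonadjacent copies of this square.

On the span of their ground states, Eqs. (E1) and (E2) give $I_1(0)\le u_*/4+O(k)<u_*/3$. The min–max principle gives the dimension stated in Theorem 3. ∎
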